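\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\I{\mathbb I}

\begin{document}

\title{Worst-Case Waiting Times in the $M/G/K$ Queue:\\ Two Moment Conjectures Disproved}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean waiting time in the $M/G/K$ queue depends on the whole service-time distribution, of which only a few moments are usually known. Gupta, Harchol-Balter, Dai and Zwart conjectured that, for mean one and variance $C^2$, it is at most $1+C^2$ times the mean waiting time in the $M/D/K$ queue. Gupta and Osogami conjectured more generally that principal representations are extremal for any number of moments. We disprove both conjectures for every $K\ge2$. First, we linearize the moment problem at deterministic service and obtain a linear semi-infinite program, in which complementary slackness leaves one possible certificate of optimality. Second, we compute the curvature of the linearized objective in closed form and find that this certificate is infeasible at high enough loads. This yields three-point counterexamples for every $C^2>0$, and finitely supported counterexamples for every number $n\ge2$ of moments. The results cover all loads of at least one half when $K=2$, and the square-root staffing regime when $K$ is large. No bound with a factor $1+aC^2$ and $a$ independent of $K$ can hold.
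\end{abstract}

\section{Introduction}

The $M/G/K$ queue is the basic model for a pool of servers sharing one waiting line, and its mean waiting time is a standard input to staffing decisions. Customers arrive in a Poisson stream, bring independent and identically distributed service times, and are served in order of arrival by $K$ identical servers.

\begin{defn}
Let $\lambda>0$, and let $F$ be a law on $[0,\infty)$ with finite variance and mean less than $K/\lambda$. We denote by $w(\lambda,F)$ the stationary mean waiting time before service, for arrival rate $\lambda$ and service law $F$. For $\lambda<K$ we put $w_D:=w(\lambda,\delta_1)$, the mean waiting time in the $M/D/K$ queue, and $\rho:=\lambda/K$.
\end{defn}

When $K=1$, the Pollaczek--Khinchine formula expresses $w$ through the first two moments of $F$. When $K\ge2$, these moments leave a wide range of possible values \cite{GHDZ}. A planner who wants to guard against a misspecified service law therefore needs the worst case over all laws with the given moments. Gupta, Harchol-Balter, Dai and Zwart proposed the following answer.

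\begin{conj}[\cite{GHDZ}]\label{c:two}
If $F$ has mean $1$ and variance $C^2$, then for all $\lambda<K$,
\begin{equation}\label{e:conj}
 w(\lambda,F)\le(1+C^2)\,w_D .
\end{equation}
\end{conj}

The two-point law on $\{0,1+C^2\}$ attains equality in \eqref{e:conj}. It is the \emph{lower principal representation} of its first two moments, a notion recalled below. By analogy with the Markov--Krein theorem, Gupta and Osogami conjectured that principal representations give the extreme values of $w$ for any number of moments. Their conjecture includes the following assertion.

\begin{conj}[\cite{GO}]\label{c:all}
Among the service laws with given first $n$ moments, the lower principal representation maximizes $w(\lambda,\cdot)$ if $n$ is even and minimizes it if $n$ is odd.
\end{conj}

The evidence for these conjectures consists of light-traffic asymptotics and numerical experiments \cite{GHDZ,GO}. Related conjectures for renewal input go back to Daley \cite{Daley}. General upper bounds for multi-server queues, such as those of \cite{GL}, capture the dependence on the load but do not identify the worst case. The single-server problem with renewal input has its own two-point conjecture, which is studied in \cite{CW21,CW22} and very recently in \cite{Worst}. With Poisson input that problem is trivial, so the effect found here is specific to several servers. To our knowledge, Conjectures \ref{c:two} and \ref{c:all} have been open for every $K\ge2$.

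Our approach comes from the work of Yuen, Stoev and Cooley \cite{YSC} on extreme Value-at-Risk. They optimize a linear functional over measures subject to finitely many linear constraints, and view this as the dual of a linear semi-infinite program (LSIP). A finitely supported measure is then certified as optimal by complementary slackness and a pointwise inequality. We apply the same test to the first variation of $w$, and show that the conjectured optimizer fails it. First-order optimality conditions were used for single-server moment problems by Chen and Whitt \cite{CW22}. Expansions in rare perturbations, and second-order effects caused by changes in the order of events, are familiar from \cite{RS,FH}.

\subsection{Notation and preliminaries}\label{s:notation}

$\bullet$ \emph{The queue.} Customers are indexed by $\mathbb Z$. Customer $n$ arrives at time $T_n$, with $T_0=0$, starts service at time $\sigma_n$, and waits $W_n=\sigma_n-T_n$. The stationary queue is the limit of queues started empty in the remote past. We use two consequences of the Kiefer--Wolfowitz recursion \cite{KW} for the ordered vector of server workloads. This vector is non-decreasing in every earlier service time. Moreover, changing one service time by $a$ changes each coordinate by at most $|a|$.

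\medskip\noindent
$\bullet$ \emph{Two invariances.} Let $F_a$ be the law of $aS$, where $S$ has law $F$. For $a>0$ and $0<p\le1$,
\begin{equation}\label{e:inv}
 w(\lambda,F_a)=a\,w(a\lambda,F),\qquad
 w\big(\lambda,(1-p)\delta_0+pF\big)=w(p\lambda,F).
\end{equation}
The first identity is a change of time unit. The second holds because customers with zero service time do not alter the workloads, and Poisson arrivals see time averages. Consequently,
\begin{equation}\label{e:thin}
 w(\lambda,F^{(p)})=p^{-1}w(\lambda,F),\qquad\mbox{where } F^{(p)}:=(1-p)\delta_0+pF_{1/p}.
\end{equation}
The law $F^{(p)}$ has the same mean as $F$, and its second moment is $1/p$ times that of $F$. Taking $F=\delta_1$ gives the case of equality in \eqref{e:conj}.

\medskip\noindent
$\bullet$ \emph{Principal representations.} Consider a law on $[0,\infty)$ of the following form. If $n$ is odd, it has exactly $(n+1)/2$ atoms, all positive. If $n$ is even, it has an atom at $0$ and exactly $n/2$ positive atoms. Such a law is the only one of this form with its first $n$ moments, and it is called their lower principal representation \cite{KS}.

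\medskip\noindent
$\bullet$ \emph{A random walk.} Let $R_0=0$, and let $R_\ell$ have independent increments distributed as $\mathrm{Poisson}(\lambda)-K$. For $\lambda<K$, define
\begin{equation}\label{e:gamma}
 g_\ell:=\P(R_\ell=-1)=e^{-\lambda\ell}\frac{(\lambda\ell)^{K\ell-1}}{(K\ell-1)!},\qquad
 G:=\sum_{\ell\ge1}g_\ell,\qquad H:=\sum_{\ell\ge1}\frac{g_\ell}{\ell},\qquad
 \gamma:=\frac{\lambda GH}{2}.
\end{equation}
The stationary number of customers waiting in the $M/D/K$ queue is distributed as $\max_{\ell\ge0}R_\ell$. Little's law and Spitzer's identity \cite{Spitzer} therefore give
\begin{equation}\label{e:spitzer}
 \lambda w_D=\sum_{\ell\ge1}\frac{\E R_\ell^+}{\ell}.
\end{equation}

\subsection{Summary of our contributions}

$\bullet$ \emph{A closed form for the curvature.} Suppose that one customer of the stationary $M/D/K$ queue needs $1+y$ units of service instead of $1$. The expected extra waiting of all customers is a linear term plus $\gamma y^2+O(y^3)$ (Theorem \ref{t:curv}). Conjecture \ref{c:two} requires $\gamma\le w_D$.

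\medskip\noindent
$\bullet$ \emph{Counterexamples with finite support.} If $\gamma>w_D$, then \eqref{e:conj} is violated by a three-point law for every $C^2>0$ (Theorem \ref{t:two}). Under the same condition, Conjecture \ref{c:all} fails for every $n\ge2$ (Theorem \ref{t:all}).

\medskip\noindent
$\bullet$ \emph{The range of failure.} The inequality $\gamma>w_D$ holds for every $K\ge2$ when $\rho$ is close to $1$. It holds for all $\rho\ge1/2$ when $K=2$, and whenever $(K-\lambda)^2\le\lambda(\log K-4)$. In heavy traffic, $\gamma/w_D$ is at least of order $\sqrt K$, which rules out any bound $(1+aC^2)w_D$ with a universal constant $a$.

\medskip
Section \ref{s:lsip} derives the semi-infinite program and its only possible certificate. Section \ref{s:main} contains the main results, and Section \ref{s:app} verifies the condition $\gamma>w_D$. The Appendix collects two auxiliary lemmas and the longer proofs.

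\section{A Connection to Linear Semi-Infinite Programming}\label{s:lsip}

Throughout, $0<\lambda<K$ is fixed.

\subsection{Problem formulation}

The map $F\mapsto w(\lambda,F)$ is not linear, so we pass to its first variation at $\delta_1$. Let $W_n$ be the waiting times in the stationary $M/D/K$ queue. Let $W_n^{j,x}$ be the waiting times when the service time of customer $j$ alone is changed to $x\ge0$. Define
\begin{equation}\label{e:Psi}
 \Psi(x):=\sum_{j<0}\E\big[W_0^{j,x}-W_0\big]=\sum_{n>0}\E\big[W_n^{0,x}-W_n\big].
\end{equation}
All terms have the sign of $x-1$, and the two sums agree by stationarity.

\begin{prop}[linearization]\label{p:lin}
The function $\Psi$ is finite. For every finitely supported law $\nu$ on $[0,\infty)$,
\[
 w\big(\lambda,(1-\varepsilon)\delta_1+\varepsilon\nu\big)=w_D+\varepsilon\int\Psi\,d\nu+O(\varepsilon^2),\qquad\varepsilon\downarrow0 .
\]
\end{prop}

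\begin{prop}\label{p:tangent}
The function $\Psi$ is differentiable at $1$, and
\[
 \Psi(1)=0,\qquad \Psi(0)+\Psi'(1)=w_D,\qquad \Psi(x)=O(x^2)\ \mbox{ as }x\to\infty .
\]
\end{prop}

Both propositions are proved in Appendix \ref{a:lin}. To first order, the worst-case problem with $n$ moment constraints thus becomes
\[
 (D)\qquad \sup_{\nu\ge0}\int\Psi\,d\nu\qquad\mbox{subject to: }\int x^k\,\nu(dx)=c_k,\quad k=0,\dots,n .
\]

\subsection{Duality}

As in \cite{YSC}, problem $(D)$ is the dual of an LSIP, namely
\[
 (P)\qquad \inf_{q\in\mathbb R^{n+1}}\sum_{k=0}^nq_kc_k\qquad\mbox{subject to: }\sum_{k=0}^nq_kx^k\ge\Psi(x),\quad x\ge0 .
\]
A feasible polynomial that equals $\Psi$ on the support of a feasible $\nu$ certifies that $\nu$ is optimal.

For $n=2$, Conjecture \ref{c:two} proposes a measure on $\{0,1\}$. Its certificate must equal $\Psi$ at $0$ and be tangent to $\Psi$ at $1$. By Proposition \ref{p:tangent}, the only such quadratic is
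\begin{equation}\label{e:q}
 q(x):=\Psi'(1)(x-1)+w_D\,(x-1)^2 .
\end{equation}
The next lemma turns a violated constraint of $(P)$ into a counterexample for the original, nonlinear problem.

\begin{lem}\label{l:violate}
Suppose that $\Psi(1+y)>q(1+y)$ for some $y>0$. Then for every $C^2>0$ there is a law with three atoms, mean $1$ and variance $C^2$ that violates \eqref{e:conj}.
\end{lem}

\begin{proof}
The law $\nu:=(y\delta_0+\delta_{1+y})/(1+y)$ has mean $1$ and variance $y$. Since $\Psi(0)=q(0)$, we have $\int\Psi\,d\nu>\int q\,d\nu=y\,w_D$. The law $F:=(1-\varepsilon)\delta_1+\varepsilon\nu$ has mean $1$ and variance $\varepsilon y$. By Proposition \ref{p:lin}, we can choose $\varepsilon>0$ so that
\[
 \varepsilon y<C^2\qquad\mbox{and}\qquad w(\lambda,F)>(1+\varepsilon y)\,w_D .
\]
Put $p:=(1+\varepsilon y)/(1+C^2)$. Then $F^{(p)}$ has three atoms, mean $1$ and variance $C^2$, and \eqref{e:thin} gives $w(\lambda,F^{(p)})>(1+C^2)w_D$.
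\end{proof}

\section{Main results}\label{s:main}

\subsection{A closed form for the curvature}

By Lemma \ref{l:violate}, it suffices to compare the curvatures of $\Psi$ and $q$ just to the right of $1$. The following identity is the main technical result. Its proof is in Appendix \ref{a:curv}.

\begin{thm}\label{t:curv}
For all $K\ge1$ and $0<\lambda<K$, with $\gamma$ as in \eqref{e:gamma},
\[
 \Psi(1+y)=\Psi'(1)\,y+\gamma\,y^2+O(y^3),\qquad y\downarrow0 .
\]
\end{thm}

\begin{rem}
For $K=1$ we have $H=1$ and $G=1/(1-\lambda)$. Hence $\gamma=\lambda/(2(1-\lambda))=w_D$, in agreement with the Pollaczek--Khinchine formula. In general, $2\gamma$ is the difference of two terms. A longer service delays further customers, which contributes $\lambda G$. It may also be overtaken by the next service, after which the two servers exchange roles. This contributes $-\lambda G(1-H)$.
\end{rem}

\subsection{Counterexamples with finite support}

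\begin{thm}[two moments]\label{t:two}
Let $0<\lambda<K$.

{\rm (i)} If $\gamma>w_D$, then for every $C^2>0$ there is a three-point law $F$ with mean $1$ and variance $C^2$ such that $w(\lambda,F)>(1+C^2)w_D$.

{\rm (ii)} For every $a<\gamma/w_D$ there is a law $F$ with three positive atoms, mean $1$ and arbitrarily small variance $C^2$, such that $w(\lambda,F)>(1+aC^2)w_D$.
\end{thm}

\begin{proof}
By Theorem \ref{t:curv} and \eqref{e:q},
\begin{equation}\label{e:gap}
 \Psi(1+y)-q(1+y)=(\gamma-w_D)\,y^2+O(y^3).
\end{equation}
Part (i) now follows from Lemma \ref{l:violate}.

For (ii), let $\nu:=(y\,\delta_{1-z}+z\,\delta_{1+y})/(y+z)$ with $y,z\in(0,1)$. This law has mean $1$ and variance $yz$, and
\[
 \frac1{yz}\int\Psi\,d\nu=\frac1{y+z}\Big(\frac{\Psi(1+y)}{y}+\frac{\Psi(1-z)}{z}\Big).
\]
As $z\downarrow0$ and then $y\downarrow0$, the right-hand side tends to $\gamma$. Fix $y$ and $z$ for which it exceeds $a\,w_D$. By Proposition \ref{p:lin}, the law $F=(1-\varepsilon)\delta_1+\varepsilon\nu$, whose variance is $\varepsilon yz$, has the required property for all small $\varepsilon>0$.
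\end{proof}

The same violated constraint defeats the principal representation of every order. The additional moment constraints are met by placing small masses far from the origin.

\begin{thm}[any number of moments]\label{t:all}
Suppose that $\gamma>w_D$, and let $n\ge2$. There are finitely supported laws $F$ and $F'$ with the same first $n$ moments and with mean arbitrarily close to $1$, such that $F$ is the lower principal representation of these moments and
\[
 (-1)^n\big(w(\lambda,F')-w(\lambda,F)\big)>0 .
\]
\end{thm}

\begin{proof}
By \eqref{e:gap}, we can fix $y\in(0,1)$ with $\Psi(1+y)>q(1+y)$. For $0<z<y$, put
\[
 (t_0,t_1,t_2,t_3):=\begin{cases}(0,\,1-z,\,1,\,1+y),& n\mbox{ even},\\ (0,\,1,\,1+z,\,1+y),& n\mbox{ odd}.\end{cases}
\]
Let $\Delta$ be the third divided difference of $\Psi$ at these nodes. It equals that of $\Psi-q$, which vanishes at $0$ and at $1$ and is $o(z)$ at $1\pm z$. Hence
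\[
 \Delta\longrightarrow\frac{\Psi(1+y)-q(1+y)}{(1+y)\,y^2}>0,\qquad z\downarrow0 .
\]
Fix $z$ such that $\Delta>0$.

For $4\le j\le n+1$, put $t_j:=jr$ with $r>1$. (There are no such nodes when $n=2$.) Consider the signed measure
\[
 \mu:=\sum_{j=0}^{n+1}\frac{\delta_{t_j}}{\prod_{i\ne j}(t_j-t_i)} .
\]
It annihilates all polynomials of degree at most $n$, and its weight at $t_j$ has sign $(-1)^{n+1-j}$. As $r\to\infty$, the weights at the nodes with $j\ge4$ are $O(r^{-n-1})$, while $\Psi(t_j)=O(r^2)$ by Proposition \ref{p:tangent}. Therefore
\[
 r^{n-2}\int\Psi\,d\mu\longrightarrow\frac{(-1)^n\,\Delta}{\prod_{j=4}^{n+1}j}.
\]
Fix $r$ such that $(-1)^n\int\Psi\,d\mu>0$.

Let $\nu_+$ and $\nu_-$ be the positive and negative parts of $\mu$, divided by their common mass. They have the same first $n$ moments. The support of $\nu_-$ is $\{t_j:j\equiv n \bmod 2\}$. It contains the point $1$ and has the form described in Section \ref{s:notation}. Thus $F:=(1-\varepsilon)\delta_1+\varepsilon\nu_-$ is a lower principal representation, and $F':=(1-\varepsilon)\delta_1+\varepsilon\nu_+$ has the same first $n$ moments. By Proposition \ref{p:lin},
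\[
 w(\lambda,F')-w(\lambda,F)=\varepsilon\int\Psi\,d(\nu_+-\nu_-)+O(\varepsilon^2),
\]
which has sign $(-1)^n$ for all small $\varepsilon>0$.
\end{proof}

\section{Applications}\label{s:app}

It remains to find parameters for which $\gamma>w_D$. We treat two servers by explicit formulae, and then any number of servers by estimating the series in \eqref{e:gamma}. We use the descending ladder time $\tau:=\min\{\ell\ge1:R_\ell<0\}$. By Relation \eqref{e:cycle} in the Appendix,
\[
 H=\P(R_\tau=-1)\qquad\mbox{and}\qquad G=\E[\tau;\,R_\tau=-1].
\]

\subsection{An illustration: Two servers}

\begin{prop}\label{p:two}
If $K=2$ and $1/2\le\rho<1$, then $\gamma>w_D$.
\end{prop}

\begin{proof}
Let $v\in(0,1)$ be the solution of $v=e^{-\lambda(1+v)/2}$. For $s\le1$ close to $1$, the equation $z^2=se^{\lambda(z-1)}$ has real roots $z_+(s)$ and $z_-(s)$ in $[-1,1]$, with $z_+(1)=1$ and $z_-(1)=-v$. For each root, $s^\ell z^{R_\ell}$ is a martingale that is bounded up to time $\tau$. Since $R_\tau\in\{-1,-2\}$, optional stopping shows that both roots satisfy
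\[
 z^2-\E[s^\tau;R_\tau=-1]\,z-\E[s^\tau;R_\tau=-2]=0 .
\]
Hence $\E[s^\tau;R_\tau=-1]=z_+(s)+z_-(s)$. At $s=1$ we have $dz/ds=z/(2-\lambda z)$, so
\[
 H=1-v,\qquad G=\frac1{2-\lambda}-\frac{v}{2+\lambda v}.
\]

Next, $Q:=\max_{\ell\ge0} R_\ell$ has the law of $(Q+\xi-2)^+$, where $\xi$ is an independent Poisson$(\lambda)$ variable. It follows that $(z^2-e^{\lambda(z-1)})\,\E z^Q$ is a quadratic polynomial, and it vanishes at $1$ and $-v$. Differentiating at $z=1$ gives the classical formula of Crommelin \cite{Crommelin},
\[
 \lambda w_D=\E Q=\frac1{1+v}+\frac{\lambda^2-2}{2(2-\lambda)}.
\]
Combining these expressions, we obtain $2\lambda(2-\lambda)(1+v)(2+\lambda v)(\gamma-w_D)=P(v)$, where
\[
 P(t):=4(\lambda-1)+(\lambda-2)(\lambda^2-2)\,t-\lambda(\lambda^2+2\lambda-2)\,t^2-2\lambda^2(\lambda-1)\,t^3 .
\]

Let $1\le\lambda<2$. Then $P$ is concave on $[0,\infty)$, with $P(0)\ge0$ and $P(1/2)=(2-\lambda)(5\lambda-4)/4>0$. So $P>0$ on $(0,1/2]$. Finally $v<1/2$, since $v\ge1/2$ would give $v\le e^{-3/4}<1/2$.
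\end{proof}

For example, at $\rho=1/2$ the formulae give $v\approx0.4777$, $w_D\approx0.1767$ and $\gamma\approx0.2108$.

\subsection{Heavy traffic and square-root staffing}

\begin{prop}\label{p:many}
Let $K\ge2$.

{\rm (i)} We have $\liminf_{\lambda\uparrow K}\gamma/w_D\ge0.99\sqrt K>1$.

{\rm (ii)} If $KH\ge2$, then $\gamma>w_D$. This is the case whenever $(K-\lambda)^2\le\lambda(\log K-4)$.
\end{prop}

\begin{proof}
Put $\kappa:=K(\rho-1-\log\rho)$, and note that $0<\kappa\le(K-\lambda)^2/(2\lambda)$. Stirling's inequality $m!\le\sqrt{2\pi m}\,(m/e)^me^{1/(12m)}$ gives
\begin{equation}\label{e:stirling}
 g_\ell=\rho^{-1}e^{-\kappa\ell}\,\frac{e^{-K\ell}(K\ell)^{K\ell}}{(K\ell)!}\ \ge\ \frac{e^{-\kappa\ell-1/(12K\ell)}}{\sqrt{2\pi K\ell}} .
\end{equation}

(i) As $\lambda\uparrow K$, the sum over $\ell$ of the right-hand side of \eqref{e:stirling} is asymptotic to $(2K\kappa)^{-1/2}\sim1/(K-\lambda)$. Thus $\liminf(K-\lambda)G\ge1$. By Fatou's lemma,
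\[
 \liminf_{\lambda\uparrow K}H\ge\frac{e^{-1/24}}{\sqrt{2\pi K}}\sum_{\ell\ge1}\ell^{-3/2}>\frac{0.99}{\sqrt K}.
\]
In the $M/D/K$ queue, $W_{n+K}=(W_n+1-(T_{n+K}-T_n))^+$. Kingman's inequality \cite{Kingman} bounds the stationary mean of such a recursion by the variance of the increment divided by twice its absolute mean drift. Here this reads $w_D\le K/(2\lambda(K-\lambda))$. Hence $\gamma/w_D\ge\lambda^2(K-\lambda)GH/K$, and (i) follows.

(ii) If $Z$ is Poisson with mean $\lambda\ell$, then
\[
 \E R_\ell^+=\lambda\ell\,\P(Z=K\ell)-(K-\lambda)\ell\,\P(Z>K\ell)<\lambda\ell\,\rho\,g_\ell .
\]
By \eqref{e:spitzer}, $w_D<\rho G$. Since $\gamma=\rho G\cdot KH/2$, the first claim follows. If $(K-\lambda)^2\le\lambda(\log K-4)$, then $\kappa\le\frac12\log K-2$, and \eqref{e:stirling} yields $KH\ge Kg_1\ge e^{2-1/12}/\sqrt{2\pi}>2$.
\end{proof}

In particular, under square-root staffing $K=\lambda+\beta\sqrt\lambda$ \cite{HW}, we have $\gamma>w_D$ as soon as $\log K\ge\beta^2+4$. Combining Proposition \ref{p:many}(i) with Theorems \ref{t:two} and \ref{t:all} gives the following.

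\begin{cor}
For every $K\ge2$, Conjecture \ref{c:two} is false for every $C^2>0$, and Conjecture \ref{c:all} is false for every $n\ge2$. Moreover, if $w(\lambda,F)\le(1+aC^2)w_D$ holds for all $\lambda<K$ and all $F$ with mean $1$, where $C^2$ is the variance of $F$, then $a\ge0.99\sqrt K$.
\end{cor}

\section{Summary and discussion}

Linearizing the $M/G/K$ moment problem at deterministic service leads to a semi-infinite program in which the conjectured worst case has only one possible certificate. Feasibility of that certificate requires $\gamma\le w_D$. The two quantities are equal for one server, whereas for every $K\ge2$ the inequality fails at high enough loads. Neither the two-moment bound nor its extension to higher moments is therefore valid.

The counterexamples are perturbative, and several questions are not answered here.
\begin{itemize}
\item We do not determine the true supremum of $w$ given two moments, nor the size of its excess over $(1+C^2)w_D$.
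\item As $\lambda\downarrow0$, $\gamma$ is of order $\lambda^{2K-1}$ and $w_D$ is of order $\lambda^K$. Our test therefore detects no violation in light traffic, and \eqref{e:conj} may hold at low loads.
\item The companion conjecture of \cite{GHDZ} on the \emph{best} case given two moments is not affected by our results.
\end{itemize}

\appendix

\section{Regeneration and thinning}

\begin{lem}\label{l:regen}
Consider a stationary $M/G/K$ queue with service times at most $b$ and mean service time less than $K/\lambda$. Let $L\ge0$ be the least integer such that customer $-L$ finds the system empty. Then $L$ has finite moments of all orders.
\end{lem}

\begin{proof}
Let $V$ be the total work in the system. Let $V'$ be the work in a single-server queue of speed $K$ fed by the same customers. All $K$ servers are busy when $V>(K-1)b$, so $V\le V'+(K-1)b$ at all times. A non-empty system loses work at rate at least one. Hence a customer who ends an idle period of the single server longer than $(K-1)b$ finds the $K$-server system empty.

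The indices of such customers form a stationary renewal sequence. Each gap is a geometric sum of numbers of customers in busy periods of a stable $M/G/1$ queue with bounded service times. It therefore has an exponential moment, and so does the backward recurrence time, which dominates $L$.
\end{proof}

\begin{lem}\label{l:thin}
Let $f$ be a function on the subsets of a set of size $J$, with values in $[0,m]$. Let $I_p$ contain each element independently with probability $p$. Then
\[
 \Big|\E f(I_p)-f(\varnothing)-p\sum_j\big(f(\{j\})-f(\varnothing)\big)\Big|\le mJ^2p^2 .
\]
\end{lem}

\begin{proof}
The second derivative of the polynomial $p\mapsto\E f(I_p)$ is a sum of $J(J-1)$ averaged second differences of $f$. Each is at most $2m$ in absolute value. Apply Taylor's formula at $p=0$.
\end{proof}

\section{Proofs}

\subsection{Proofs for the linearization}\label{a:lin}

\begin{proof}[{\bf Proof of Proposition \ref{p:lin}}]
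Let $b\ge1$ bound the support of $\nu$, and choose $p_0\in(0,1)$ with $\lambda(1+p_0(b-1))<K$. Mark each customer independently with probability $p_0$, and let $(Y_j)$ be independent variables with law $\nu$. Let $L$ be as in Lemma \ref{l:regen}, for the queue in which marked customers need $b$ units of service and the others need $1$.

For a set $I$ of marked customers, give service time $Y_j$ to each $j\in I$ and service time $1$ to everybody else. Let $f(I)$ be the resulting waiting time of customer $0$. By monotonicity, customer $-L$ finds this system empty too. Thus $f(I)$ depends only on $I\cap\{-L,\dots,-1\}$, and $0\le f(I)\le bL$.

If each marked customer is put in $I$ independently with probability $\varepsilon/p_0$, then the service times are independent with law $(1-\varepsilon)\delta_1+\varepsilon\nu$. Apply Lemma \ref{l:thin} conditionally on the arrivals, the marks and $(Y_j)$, and take expectations:
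\[
 \Big|w\big(\lambda,(1-\varepsilon)\delta_1+\varepsilon\nu\big)-w_D-\frac{\varepsilon}{p_0}\,\E\sum_{j<0,\ j\text{ marked}}\big(W_0^{j,Y_j}-W_0\big)\Big|\le\frac{\varepsilon^2}{p_0^2}\,b\,\E L^3 .
\]
The sum of the absolute values of the summands is at most $bL^2$, which is integrable. Each summand is independent of the marks, so the expected sum equals $p_0\int\Psi\,d\nu$. Taking $\nu=\delta_x$ shows that $\Psi(x)$ is finite.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p:tangent}}]
Clearly $\Psi(1)=0$.

\emph{The derivative at $1$.} With unit service times, customers leave in order of arrival. Hence
\begin{equation}\label{e:cyclic}
 \sigma_n=\max\{T_n,\ \sigma_{n-K}+1\}=\max_{\ell\ge0}\,(T_{n-\ell K}+\ell).
\end{equation}
Almost surely, the departure times are distinct, and the maximum for $n=0$ is attained at a single index $\ell^*$.

Fix $b>1$ with $\lambda b<K$, and let $L$ be as in Lemma \ref{l:regen} for constant service time $b$. If all service times $S_j$ are at most $b$, then $W_0$ depends only on $S_{-L},\dots,S_{-1}$, and it is $1$-Lipschitz in each of them. If these are close enough to $1$, the order of departures is unchanged, and
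\[
 W_0=\max_{0\le\ell\le L/K}\big(T_{-\ell K}+S_{-K}+\dots+S_{-\ell K}\big),
\]
with the same maximizer $\ell^*$. Dominated convergence now gives
\[
 \Psi'(1)=\E\ell^*=\frac{d}{ds}\,w(\lambda,\delta_s)\Big|_{s=1}.
\]
On the other hand, by \eqref{e:inv} and Proposition \ref{p:lin},
\[
 w(\lambda,\delta_{1-\varepsilon})=(1-\varepsilon)\,w\big(\lambda,(1-\varepsilon)\delta_1+\varepsilon\delta_0\big)=w_D-\varepsilon\big(w_D-\Psi(0)\big)+O(\varepsilon^2).
\]
Hence $\Psi'(1)=w_D-\Psi(0)$.

\emph{Growth.} Let customer $0$ need $x\ge1$ units of service. All customers $j\le0$ have left by time $W_0+x$. Compare with the queue in which all $K$ servers first become available to customers $1,2,\dots$ at that time. In that queue, customer $n$ starts no later than $\max\{W_0+x+n/K,\ \sigma_n\}$. Since $\sigma_n\ge T_n$, monotonicity gives
\[
 0\le W_n^{0,x}-W_n\le(W_0+x-Z_n)^+,\qquad Z_n:=T_n-n/K .
\]
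The random walk $(Z_n)$ is independent of $W_0$ and has positive drift. Choose $\theta>0$ such that $\E e^{-\theta Z_1}=e^{-\eta}$ with $\eta>0$. For $t\ge0$,
\[
 \E(t-Z_n)^+\le\min\{t+n/K,\ \theta^{-1}e^{\theta t-\eta n}\}.
\]
Using the first bound for $n\le\theta t/\eta$ and the second for larger $n$, we see that the sum over $n\ge1$ is $O(1+t^2)$. As $W_0\le L$ has a finite second moment, $\Psi(x)=O(x^2)$.
\end{proof}

\subsection{Proof of the curvature formula}\label{a:curv}

We first record three facts about the walk $R$. Recall that $\tau=\min\{\ell\ge1:R_\ell<0\}$, and put $\pi_k:=\P(R_\ell\le-k\mbox{ for all }\ell\ge1)$.

\begin{lem}\label{l:walk}
We have $\pi_1\,\E\tau=1$, $\pi_1-\pi_2=\pi_1H$, and
\begin{equation}\label{e:cycle}
 \P(\tau=\ell,\ R_\tau=-1)=g_\ell/\ell,\qquad\ell\ge1 .
\end{equation}
\end{lem}

\begin{proof}
A sequence of $\ell$ integers with sum $-1$ has exactly one cyclic shift whose first $\ell-1$ partial sums are non-negative (the cycle lemma \cite{Raney}). This gives \eqref{e:cycle}.

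Reversing the first $\ell$ increments shows that $\P(\tau>\ell)=\P(R_\ell\ge R_i\mbox{ for all }0\le i\le\ell)$. Hence $\pi_1\P(\tau>\ell)$ is the probability that $\ell$ is the last time at which $R$ attains its overall maximum. Summing over $\ell\ge0$ gives $\pi_1\E\tau=1$.

Finally, $\pi_1-\pi_2=\P(\max_{\ell\ge1}R_\ell=-1)$. Decompose according to the last time $\ell$ at which $R_\ell=-1$, and reverse the first $\ell$ increments:
\[
 \pi_1-\pi_2=\pi_1\sum_{\ell\ge1}\P(R_1,\dots,R_{\ell-1}\le-1,\ R_\ell=-1)=\pi_1\sum_{\ell\ge1}\P(\tau=\ell,\ R_\tau=-1)=\pi_1H .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:curv}}]
We express $\Psi$ through the lengths of runs of a random walk, and then expand in $y$.

\medskip
\emph{Step 1: The effect of one longer service.} In the $M/D/K$ queue, let $A(t):=\max\{n:T_n\le t\}$ and $B(t):=\max\{n:\sigma_n\le t\}$. The number in service at time $t$ is $B(t)-B(t-1)$, and by \eqref{e:cyclic},
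\begin{equation}\label{e:B}
 B(t)=\min\{A(t),\ B(t-1)+K\}=\min_{\ell\ge0}\{A(t-\ell)+K\ell\}.
\end{equation}
All servers are busy at time $t$ exactly when $A(t)\ge B(t-1)+K$. Let $\chi(t)$ be the number of consecutive times $t,t+1,t+2,\dots$ at which this holds.

Now let customer $0$ need $1+y$ units of service, where $0<y<1$. This does not change $\sigma_0$. The new counting function $B^y$ agrees with $B$ before time $\sigma_0+1$ and satisfies
\[
 B^y(t)=\min\big\{A(t),\ B^y(t-1)+K-\I\{\sigma_0+1\le t<\sigma_0+1+y\}\big\}.
\]
This recursion links only times that differ by integers. Let $t=\sigma_0+1+u$ with $0\le u<y$. Induction on $i$ shows that $B^y(t+i)=B(t+i)-1$ for $0\le i<\chi(t)$, and that $B^y(t+i)=B(t+i)$ for $i\ge\chi(t)$. At all other times $B^y=B$. The total extra waiting time is $\int(B-B^y)\,dt$, so
\begin{equation}\label{e:Phi}
 \Psi(1+y)=\int_0^y\Phi(u)\,du,\qquad\Phi(u):=\E\,\chi(\sigma_0+1+u).
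\end{equation}
It therefore suffices to prove that $\Phi(u)=\Phi(0)+\lambda GHu+O(u^2)$.

\medskip
\emph{Step 2: Reduction to a random walk.} For each customer $n$, there is a least $h\ge0$ with $W_{n-hK}=0$, and then $\sigma_n=T_{n-hK}+h$ by \eqref{e:cyclic}. Shifting the customer index by $hK$ and using stationarity, we obtain
\[
 \Phi(u)=\sum_{h\ge0}\E\big[\chi(h+1+u);\,E_h\big],\qquad E_h:=\{W_0=0,\ W_K>0,\dots,W_{hK}>0\}.
\]

For $i\in\mathbb Z$, let $\xi_i$ be the number of arrivals in $(i,i+1)$, and put $X_i:=A(i)-Ki$. The $\xi_i$ are independent Poisson$(\lambda)$ variables, and $X_0=0$. We have $X_{i+1}-X_i=\xi_i-K$, except that customer $0$ adds one when $i=-1$. Thus $(X_\ell)_{\ell\ge0}$ is a copy of $R$, and $(X_{-\ell})_{\ell\ge1}$ is an independent copy of $(-R_\ell-1)_{\ell\ge1}$.

By \eqref{e:B}, $W_0=0$ if and only if $X_m\ge0$ for all $m<0$. If $\sigma_{(i-1)K}=i-1$, then $W_{iK}>0$ if and only if $T_{iK}<i$, that is, $X_i\ge0$. Hence, almost surely,
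\[
 E_h=\Big\{\min_{m\le h}X_m=0\Big\}=E_0\cap\{\tau>h\},\qquad \P(E_0)=\pi_1,
\]
where $\tau$ is the descending ladder time of $(X_\ell)_{\ell\ge0}$.

For $0\le u<1$, let $b_i:=A(i+u)-A(i)$. Given $X$, the $b_i$ are independent Binomial$(\xi_i,u)$ variables. By \eqref{e:B}, all servers are busy at time $i+u$ if and only if $X_i+b_i\ge\min_{m<i}(X_m+b_m)$. Therefore $\chi(h+1+u)=\chi_h(X+b)$, where
\[
 \chi_h(x):=\#\Big\{n>h:\ x_i\ge\min_{m\le h}x_m\mbox{ for all }h<i\le n\Big\}.
\]
We conclude that $\Phi(u)=\E f(b)$, where $f(b):=\sum_{h\ge0}\I_{E_h}\,\chi_h(X+b)$.

\medskip
\emph{Step 3: Expansion in $u$.} Let $M\ge1$ be the least integer such that $X_{-m}>\xi_0$ and $X_{m+1}<-K$ for all $m\ge M$. By Chernoff's bound, $M$ has an exponential tail. Hence $M$ and $J:=\sum_{|i|\le M}\xi_i$ have finite moments of all orders.

Suppose that $0\le b_i\le\xi_i$ for all $i$. Then $X_M+b_M\le X_{M+1}+K<0$. On $E_h$ we have $h<M$, and $\min_{m\le h}(X_m+b_m)$ lies in $[0,\xi_0]$ and is attained at an index greater than $-M$. Thus $0\le f(b)\le M^2$, and $f(b)$ depends only on the $b_i$ with $|i|\le M$. Apply Lemma \ref{l:thin}, conditionally on $X$, to the $J$ arrivals involved. With $e_j$ the $j$th unit sequence, we get
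\begin{equation}\label{e:expand}
 \Phi(u)=\Phi(0)+u\sum_{j\in\mathbb Z}\E\big[\xi_j\,(f(e_j)-f(0))\big]+O(u^2),
\end{equation}
and the series converges absolutely.

\medskip
\emph{Step 4: The coefficient of $u$.} On $E_h$ we have $\chi_h(X)=\tau-1-h$. We examine how this changes when $X_j$ is raised by one. We use the Poisson identity $\E[\xi\,\varphi(\xi)]=\lambda\,\E\varphi(\xi+1)$, and the equality $\E[\tau;R_\tau=-1]=G$ from \eqref{e:cycle}.

\smallskip
(a) \emph{Indices $j\le h$ with $j\ne0$.} The minimum over $m\le h$ is still attained at $X_0=0$, so nothing changes.

\smallskip
(b) \emph{Indices $j>h$.} There is a change only if $j=\tau$ and $X_\tau=-1$. In that case, for each of the $\tau$ values $h<\tau$, the count $\chi_h$ increases by
\[
 \#\{n\ge\tau:\ X_i\ge0\mbox{ for all }\tau<i\le n\}.
\]
Use the strong Markov property at $\tau$, and replace $\xi_\tau$ by $\xi_\tau+1$. The values $X_{\tau+1},X_{\tau+2},\dots$ then form a fresh copy of $R_1,R_2,\dots$, so the increase becomes an independent copy of $\tau$. These terms contribute $\lambda\,\pi_1\,G\,\E\tau$ to the series in \eqref{e:expand}.

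\smallskip
(c) \emph{The index $j=0$.} There is a change only if $X_m\ge1$ for all $m\le h$ with $m\ne0$, and then the minimum rises to $1$. The condition on negative $m$ has probability $\pi_2$. After $\xi_0$ is replaced by $\xi_0+1$, we have $X_i=R_i+1$ for $i\ge1$, where $R$ is independent of the negative indices. Let $\tau$ now be the ladder time of this $R$, and put $\tau':=\min\{i:R_i\le-2\}$. The condition on $1\le m\le h$ becomes $h<\tau$, and $\chi_h$ falls from $\tau'-1-h$ to $\tau-1-h$. The difference $\tau'-\tau$ is zero unless $R_\tau=-1$, in which case it is an independent copy of $\tau$. This term contributes
\[
 -\lambda\,\pi_2\,\E[\tau(\tau'-\tau)]=-\lambda\,\pi_2\,G\,\E\tau .
\]

\smallskip
By Lemma \ref{l:walk}, the coefficient of $u$ in \eqref{e:expand} is
\[
 \lambda\,G\,(\pi_1-\pi_2)\,\E\tau=\lambda GH=2\gamma .
\]
Substituting in \eqref{e:Phi} gives $\Psi(1+y)=\Phi(0)\,y+\gamma y^2+O(y^3)$. In particular $\Phi(0)=\Psi'(1)$, and Theorem \ref{t:curv} follows.
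\end{proof}

\end{document}
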